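\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{{\rm id}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Trans}{{\rm Trans}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[The degree of a rational self-map]{The degree of a rational self-map of a generic projective deformation of the Hilbert scheme of points on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a very general polarized manifold of $K3^{[n]}$-type, $n\geq 2$, with polarization of square $2t$, every dominant rational self-map which is not birational has degree at least a constant times $t^n$. More generally, a self-map of given degree forces the N\'eron--Severi lattice of a generic manifold to contain a class of small square. In particular, for each degree greater than one, the manifolds of $K3^{[n]}$-type and Picard number one which carry a self-map of that degree lie in finitely many families.
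\end{abstract}

\maketitle

\section{Introduction}

An irreducible holomorphic symplectic (IHS) manifold is simply connected and has trivial canonical bundle, so its surjective endomorphisms are automorphisms. On a generic projective manifold these are rare, and they are governed by divisors of small Beauville--Bogomolov square. Boissi\`ere, Cattaneo, Nieper-Wisskirchen and Sarti~\cite{BCNS} proved that the Hilbert square of a K3 surface of Picard number one and degree at least $4$ has a non-trivial automorphism exactly when it has an ample class of square $2$. Similarly, a very general polarized deformation of a Hilbert square has no non-trivial birational automorphism unless the polarization has square~$2$ (see~\cite{DM}). Both results rest on the Torelli theorem.

No Torelli theorem is available for dominant rational self-maps of degree greater than one, and such maps do exist. A projective Lagrangian fibration has fibrewise multiplication maps. Voisin~\cite{Voisin} found a self-map of degree $16$ on the variety of lines of a cubic fourfold, whose very general member has Picard number one and a polarization of square $6$. Amerik~\cite{Amerik} computed its invariants, and Amerik--Voisin~\cite{AmerikVoisin} used it to prove potential density of rational points. For K3 surfaces of Picard number one, Dedieu~\cite{Dedieu} obtained numerical restrictions on self-maps, and a preprint of Chen~\cite{Chen} asserts that the very general one has none of degree greater than one. That question is nevertheless listed as open in~\cite[Problems~8--10]{Problems}, together with questions on the existence and the degrees of self-maps in higher dimension.

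In this paper we show that in dimension at least four, non-invertible self-maps are also governed by divisors of small square. We denote by $q$ the Beauville--Bogomolov form. We call a projective IHS manifold \emph{generic} if the only Hodge endomorphisms of its rational transcendental lattice are the scalars. This holds for the very general member of every positive dimensional moduli space of lattice polarized manifolds. Our main result (see Section~\ref{ss:main}) is the following.

\begin{theorem}\label{thm:intro}
For every $n\geq 2$ there is a constant $C>0$ with the following property. Let $X$ be a projective manifold of $K3^{[n]}$-type which admits a dominant rational self-map of degree $N\geq 2$.
\begin{enumerate}
\item If $X$ is generic, there is a non-zero class $D\in\NS(X)$ with $|q(D)|\leq C\,N^{1/n}$.
\item If $\NS(X)=\IZ h$, then $q(h)\leq C\,N^{11/n}$, whether or not $X$ is generic.
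\item If $n=2$, $X$ is generic and $\NS(X)=\IZ h$, where $h$ has divisibility $\gamma\in\{1,2\}$, then
$$
N>\frac{q(h)^2}{400\,\gamma^4}.
$$
\end{enumerate}
\end{theorem}

Hence, for given $n$ and $N$, only finitely many of the moduli spaces of polarized manifolds of $K3^{[n]}$-type contain a manifold of Picard number one with a self-map of degree~$N$. For instance, Voisin's degree $16$ can occur on a very general polarized fourfold only if $q(h)\leq 60\gamma^2$.

The theorem has two limits. It does not decide whether a very general manifold with $q(h)$ large has no non-invertible self-map at all. It also gives no restriction on the Hilbert schemes themselves, which always contain a class of square $2-2n$ (see Section~\ref{ss:hilb}).

The proof studies the components of codimension two of the indeterminacy locus. A comparison of second Chern classes bounds their volume with respect to the symplectic form. A positivity argument then shows that one of them also has bounded K\"ahler volume. Its class defines an endomorphism of $H^2(X,\IQ)$ with bounded denominator and bounded eigenvalues. By theorems of Verbitsky~\cite{Ver95,Ver98} on trianalytic subvarieties, this endomorphism is not a scalar, and it cuts out a sublattice of $\NS(X)$ of small discriminant. The two numerical identities of Section~\ref{s:ind} are higher dimensional versions of relations used by Dedieu~\cite{Dedieu} for surfaces, and related computations for Voisin's map are in~\cite{Amerik}.

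\section{Preliminary results}

Throughout, $X$ is a projective IHS manifold of dimension $2n\geq 4$. By a \emph{constant} we mean a positive number which depends only on the deformation type of $X$. We refer to~\cite{Beauville,Huybrechts} for the general theory.

\subsection{Basic facts on cohomology}\label{ss:cohom}

We put $\Lambda=H^2(X,\IZ)$ and we denote by $\Delta$ the exponent of $\Lambda^\vee/\Lambda$. The Hodge structure $\Trans(X)_\IQ=\NS(X)_\IQ^\perp$ is simple. We write Fujiki's relation in the form
$$
\int_X\alpha^{2n}=(2n-1)\,\kappa\, q(\alpha)^n,
$$
where $\kappa$ is a rational constant. By a theorem of Verbitsky (see~\cite{Bogomolov}), one has $\alpha^{n+1}=0$ for every complex class $\alpha$ with $q(\alpha)=0$.

We normalize the symplectic form $\sigma=\sigma_X$ by $q(\sigma+\bar\sigma)=1$. The \emph{symplectic volume} of a class $\theta\in H^{2,2}(X)$ is
$$
z(\theta)=\frac1\kappa\int_X\theta\,(\sigma+\bar\sigma)^{2n-2}
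=\frac1\kappa\binom{2n-2}{n-1}\int_X\theta\,(\sigma\bar\sigma)^{n-1}.
$$
It is non-negative on the class of a subvariety. Fujiki's relation gives
\begin{equation}\label{eq:zsquare}
z(\beta^2)=q(\beta)\qquad\text{for }\beta\in H^{1,1}(X).
\end{equation}
By~\cite{Fujiki}, the integral $\int_X c_2(X)\alpha^{2n-2}$ is a multiple of $q(\alpha)^{n-1}$, with a coefficient invariant under deformation. Thus $c=z(c_2(X))$ depends only on the deformation type. For the type $K3^{[2]}$ one has $\kappa=1$ and $c=30$.

\subsection{Basic facts on the K\"ahler cone}

We put
$$
\mu(X)=\min\{|q(D)| : D\in\NS(X),\ D\neq 0\}.
$$
By Amerik--Verbitsky~\cite{AV1}, the K\"ahler cone is one of the chambers cut out in the positive cone by the hyperplanes orthogonal to certain negative classes of $\NS(X)$, the MBM classes. If $b_2(X)\geq 5$, the primitive MBM classes have squares bounded in terms of the deformation type~\cite{AV2}.

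\begin{lemma}\label{lem:cone}
Assume $b_2(X)\geq 5$. There is a constant $\mu_0$ such that, if $\mu(X)>\mu_0$ or if $X$ has Picard number one, then:
\begin{enumerate}
\item the K\"ahler cone of $X$ is the positive cone;
\item $(h\cdot \Gamma)^2\geq q(h)/\Delta^2$ for every ample class $h$ and every curve $\Gamma\subset X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_0$ be a bound for $|q|$ on the primitive MBM classes. Under either assumption $\NS(X)$ contains no MBM class, which gives (1).

Let $\Gamma^\vee\in\Lambda^\vee$ be defined by $q(\Gamma^\vee,\alpha)=\alpha\cdot\Gamma$. By (1) it lies in the closure of the positive cone. The class $\Delta\Gamma^\vee$ is a non-zero element of $\NS(X)$ and $\mu(X)>0$, so $q(\Gamma^\vee)\geq 1/\Delta^2$. The form $q$ is hyperbolic on $\NS(X)$, hence $q(\Gamma^\vee,h)^2\geq q(\Gamma^\vee)q(h)$.
\end{proof}

\subsection{Subvarieties of a very general deformation}

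Our arguments apply to every deformation type which satisfies the following condition.
\begin{itemize}
\item[$(*)$] One has $b_2(X)\geq 5$, and a very general deformation of $X$ contains no closed analytic subvariety of codimension two.
\end{itemize}
The deformations meant here are not polarized. Verbitsky~\cite{Ver98} proved that a very general deformation of the Hilbert scheme of points on a K3 surface has no proper subvariety of positive dimension. So $(*)$ holds for the type $K3^{[n]}$ when $n\geq 2$.

\section{The endomorphism attached to a subvariety of codimension two}

In this section $Z\subset X$ is an irreducible subvariety of codimension two, and $z=z([Z])$.

\begin{lemma}\label{lem:u}
There is a unique self-adjoint endomorphism $u=u_Z$ of $\Lambda_\IQ$ such that
\begin{equation}\label{eq:u}
\int_Z\alpha^{2n-2}=\kappa\,q(\alpha)^{n-2}\,q(u\alpha,\alpha)
\end{equation}
for all $\alpha$. It preserves the Hodge decomposition, and $u\sigma=z\sigma$. There is an integer constant $d$ such that $d\,u$ preserves $\Lambda$.
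\end{lemma}

\begin{proof}
The polynomial $F(\alpha)=\int_Z\alpha^{2n-2}$ has integer coefficients in a basis of $\Lambda$. Its derivatives of order at most $n-3$ are integrals of multiples of $\alpha^{n+1}$, so they vanish on the irreducible quadric $q=0$. Hence $F$ is the product of $q^{n-2}$ and a rational quadratic form. This defines $u$.

By Gauss's lemma, the denominators of $F/q^{n-2}$ are bounded in terms of $q$ and~$n$. This gives $d$. Since $[Z]$ has type $(2,2)$, both $F$ and $q$ are invariant under the circle action which defines the Hodge decomposition, so $u$ commutes with that action. The eigenvalue of $u$ on $\sigma$ is real because $u$ is real and self-adjoint. Taking $\alpha=\sigma+\bar\sigma$ in~\eqref{eq:u} shows that it equals $z$.
\end{proof}

For a K\"ahler class $\omega$ we define the normalized \emph{K\"ahler volume} of $Z$ by
$$
\lambda(Z,\omega)=\frac{q(u\omega,\omega)}{q(\omega)}=\frac{1}{\kappa\, q(\omega)^{n-1}}\int_Z\omega^{2n-2}.
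$$
The proof of the next lemma is Verbitsky's argument from~\cite{Ver95}.

\begin{lemma}\label{lem:wirtinger}
One has $0\leq z\leq\lambda(Z,\omega)$. If $(*)$ holds, then $u$ is not a scalar.
\end{lemma}

\begin{proof}
Consider the hyperk\"ahler metric of class $\omega$, and the K\"ahler forms $\omega_L$ of the complex structures $L$ in its twistor sphere. They all have square $q(\omega)$, and one of them is proportional to $\sigma+\bar\sigma$. Wirtinger's inequality reads
\begin{equation}\label{eq:wirt}
\int_Z\omega_L^{2n-2}\leq (2n-2)!\,{\rm Vol}(Z)=\int_Z\omega^{2n-2}.
\end{equation}
This proves the first statement. If equality holds in~\eqref{eq:wirt} for all $L$, then $Z$ is a complex analytic subvariety for all $L$ (see~\cite{Ver95}).

Assume that $u$ is a scalar. Then $\int_Z\alpha^{2n-2}$ depends only on $q(\alpha)$, so equality does hold. This property of $[Z]$ is topological. The argument can therefore be repeated, starting from any member of the twistor family and any K\"ahler class on it. At each step we keep a plane of our choice in the positive three-space spanned by the classes $\omega_L$, and we move the remaining direction in an open set. After three steps the three-spaces that are reached fill an open set, and so do the periods. Hence $Z$ is an analytic subvariety of a very general deformation of $X$, which contradicts $(*)$.
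\end{proof}

\begin{lemma}\label{lem:eigen}
Assume that the K\"ahler cone of $X$ is the positive cone. There is a constant $A$ such that, for every K\"ahler class $\omega$, all complex eigenvalues of $u$ have modulus at most $A\,\lambda(Z,\omega)$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(Z,\omega)$ and $b(\alpha,\beta)=q(u\alpha,\beta)$. We may assume $q(\omega)=1$. The eigenvalue on $H^{2,0}\oplus H^{0,2}$ is $z\in[0,\lambda]$, so it remains to consider $H^{1,1}(X,\IR)$.

Let $\alpha$ be a real $(1,1)$-class orthogonal to $\omega$ with $q(\alpha)=-1$. The classes $\omega\pm\alpha/2$ are K\"ahler and their sum is $2\omega$. Hence
$$
0<\int_Z(\omega\pm\alpha/2)^{2n-2}\leq\int_Z(2\omega)^{2n-2}.
$$
By~\eqref{eq:u} this means
$$
0<\lambda\pm b(\omega,\alpha)+\tfrac14\, b(\alpha,\alpha)\leq 4^{n-1}(4/3)^{n-2}\lambda .
$$
So $|b(\omega,\alpha)|$ and $|b(\alpha,\alpha)|$ are at most a constant times $\lambda$. The form $q$ is negative definite on the orthogonal complement of $\omega$ in $H^{1,1}(X,\IR)$. Complete $\omega$ by an orthonormal basis of this complement. By polarization, all entries of the matrix of $u$ in the resulting basis are bounded by a constant times $\lambda$, and the lemma follows.
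\end{proof}

\begin{prop}\label{prop:short}
Assume that $(*)$ holds and that the K\"ahler cone of $X$ is the positive cone. Assume also that $X$ is generic or has Picard number one. Let $m$ be the degree of the algebraic number $z$ over $\IQ$. Then $m\leq (b_2(X)-1)/2$, and $m=1$ if $X$ is generic. There is a constant $B$ such that
$$
\mu(X)\leq B\,\lambda(Z,\omega)^m
$$
for every K\"ahler class $\omega$.
\end{prop}

\begin{proof}
Put $v=d\,u$ and $\lambda=\lambda(Z,\omega)$. Let $P\in\IZ[x]$ be the minimal polynomial of the eigenvalue $dz$ of $v$. It is monic of degree $m$. The endomorphism $w=P(v)$ is self-adjoint and preserves $\Lambda$. It kills $\sigma$, so it kills $\Trans(X)$ by simplicity. Its image is therefore contained in $\NS(X)_\IQ$.

All roots of $P$ have the same multiplicity as eigenvalues of $v$ on $\Trans(X)$. This multiplicity is at least two, because $\sigma$ and $\bar\sigma$ have the same eigenvalue. Thus $2m\leq b_2(X)-1$. If $X$ is generic, then $v$ is a scalar on $\Trans(X)$ and $m=1$.

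We claim that $w\neq 0$. Otherwise $\NS(X)_\IQ$ is a vector space over the field $\IQ[x]/(P)$, so $m$ divides the Picard number. Under either of our assumptions we get $m=1$. Then $u$ is a scalar, which contradicts Lemma~\ref{lem:wirtinger}.

In $\Lambda_\IQ$ we have $\im w=(\Ker w)^\perp$. If $\im w\cap\Ker w\neq 0$, then $\NS(X)$ contains a non-zero isotropic class and $\mu(X)=0$. Otherwise $\Lambda_1=\Lambda\cap\im w$ is a non-degenerate primitive sublattice of $\Lambda$, of rank $r\geq 1$, contained in $\NS(X)$. The orthogonal projection $p$ onto $\im w$ maps $\Lambda^\vee$ onto $\Lambda_1^\vee$, and $w=w\circ p$. Hence
$$
\Delta\, w(\Lambda_1^\vee)=w(\Delta\Lambda^\vee)\subset\Lambda_1 .
$$
Since $w$ is invertible on $\im w$, we get
$$
|\disc\Lambda_1|=[\Lambda_1^\vee:\Lambda_1]\leq\Delta^r\,|\det (w|_{\im w})|.
$$
Each eigenvalue of $w$ is a product of $m$ differences of eigenvalues of $v$. By Lemma~\ref{lem:eigen} we obtain $|\disc\Lambda_1|^{1/r}\leq\Delta(2dA\lambda)^m$.

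Hermite's inequality holds for non-degenerate forms of any signature (see~\cite[Chapter~9]{Cassels}). It gives a non-zero class $D\in\Lambda_1$ with
$$
|q(D)|\leq(4/3)^{(r-1)/2}\,|\disc\Lambda_1|^{1/r}.
$$
The result follows, since $r$ and $m$ are at most $b_2(X)$.
\end{proof}

\section{The indeterminacy locus of a dominant rational map}\label{s:ind}

In this section $Y$ is a projective IHS manifold deformation equivalent to $X$, and $\varphi\colon X\dashrightarrow Y$ is a dominant rational map of degree $N$. We put $\nu=N^{1/n}$.

Let $\Sigma\subset X$ be the indeterminacy locus of $\varphi$, and let $Z_1,\dots,Z_s$ be its irreducible components of codimension two. We put $z_i=z([Z_i])\geq 0$. We choose a smooth projective variety $\widetilde X$ and a birational morphism $\pi\colon\widetilde X\to X$, which is an isomorphism over $X\setminus\Sigma$, such that $f=\varphi\circ\pi$ is a morphism. By Zariski's main theorem, $f(\pi^{-1}(x))$ is not a point for any $x\in\Sigma$. We write $\varphi^*=\pi_*f^*$ in cohomology.

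We have $f^*\sigma_Y=a\,\pi^*\sigma_X$ for some complex number $a\neq0$. Hence $\varphi$ is \'etale on $X\setminus\Sigma$. With our normalization $\int(\sigma\bar\sigma)^n$ has the same value on $X$ and $Y$, so $N=|a|^{2n}$. The projection formula then gives
\begin{equation}\label{eq:scale}
z(\varphi^*\theta)=N|a|^{2-2n}\,z(\theta)=\nu\, z(\theta)\qquad\text{for }\theta\in H^{2,2}(Y).
\end{equation}

\begin{lemma}\label{lem:nonempty}
If $N\geq 2$, then $s\geq 1$.
\end{lemma}

\begin{proof}
Since $Y$ is simply connected, purity of the branch locus shows that the finite part of the Stein factorization of $f$ is ramified in codimension one. So $f$ is ramified along a prime divisor $R\subset\widetilde X$ such that $f(R)$ is a divisor. As $\varphi$ is \'etale outside $\Sigma$, we have $\pi(R)\subset\Sigma$.

A symplectic form has rank $2n-2$ on every hyperplane. Thus $\sigma_Y^{n-1}$ is non-zero on $f(R)$, and $\pi^*\sigma_X^{n-1}$ is non-zero on $R$. This forces $\dim\pi(R)\geq 2n-2$.
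\end{proof}

\subsection{The square of an ample class}\label{ss:square}

Let $S\subset X$ be a general complete intersection of $2n-2$ very ample divisors. It meets $\Sigma$ transversally in finitely many points, which are general points of the $Z_i$. By Bertini's theorem $\widetilde S=\pi^{-1}(S)$ is a smooth surface, and $\widetilde S\to S$ is a composition of blow-ups of points. In particular, the fibre of $\pi$ over a general point of $Z_i$ is a union of smooth rational curves. At least one of them is not contracted by~$f$.

\begin{prop}\label{prop:square}
Let $h\in\NS(Y)$ be ample and put $h'=\varphi^*h$. There are integers $e_i$ and curves $\Gamma_i\subset Y$ with $e_i\geq(h\cdot\Gamma_i)^2$, such that
$$
\varphi^*(h^2)=h'^2-\sum_i e_i[Z_i].
$$
In particular
\begin{equation}\label{eq:square}
q(h')=\nu\,q(h)+\sum_i e_iz_i .
\end{equation}
\end{prop}

\begin{proof}
Write $f^*h=\pi^*h'-G$, where $G$ is a $\pi$-exceptional divisor. Then
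$$
\varphi^*(h^2)=\pi_*\bigl(f^*h\cdot(\pi^*h'-G)\bigr)=h'^2-\pi_*(f^*h\cdot G).
$$
The last term is represented by a cycle $\sum e_i[Z_i]$ supported on $\Sigma$. To compute $e_i$, take $x\in S\cap Z_i$ and let $G_x$ be the part of $G|_{\widetilde S}$ which lies over $x$. Then $e_i=f^*h\cdot G_x$.

Let $E_1,\dots,E_l$ be the total transforms on $\widetilde S$ of the exceptional curves of the successive blow-ups over $x$. They form a basis of the group of divisors over $x$. They are pairwise orthogonal and have square $-1$. Hence $G_x=\sum m_jE_j$ with $m_j=-G\cdot E_j=f^*h\cdot E_j$, and so $e_i=\sum m_j^2$.

Choose a component $\ell$ of $\pi^{-1}(x)$ which is not contracted by $f$, and put $\Gamma_i=f(\ell)$. The curve $\ell$ is a component of some $E_j$. As $f^*h$ is nef, we get $m_j\geq h\cdot\Gamma_i$. Finally, \eqref{eq:square} follows from~\eqref{eq:zsquare} and~\eqref{eq:scale}.
\end{proof}

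\subsection{The second Chern class}

\begin{prop}\label{prop:c2}
There are integers $k_i\geq 3$ such that
$$
\varphi^*c_2(Y)=c_2(X)+\sum_i k_i[Z_i].
$$
In particular
\begin{equation}\label{eq:c2}
\sum_i k_iz_i=(\nu-1)\,c,\qquad\text{and}\qquad z_i\leq\frac{(\nu-1)\,c}{3}\quad\text{for all } i.
\end{equation}
\end{prop}

\begin{proof}
Put $V=f^*T_Y$. The sheaf $\pi_*V$ is torsion free, and $d\varphi$ identifies it with $T_X$ on $X\setminus\Sigma$. Since $\Sigma$ has codimension at least two, $\pi_*V$ is a subsheaf of $T_X$. The sheaves $\cQ=T_X/\pi_*V$ and $R^1\pi_*V$ are supported on $\Sigma$. The sheaves $R^j\pi_*V$ with $j\geq 2$ are supported in codimension at least three. Let $k_i$ be the sum of the lengths of $\cQ$ and $R^1\pi_*V$ at the generic point of $Z_i$.

We apply the Grothendieck--Riemann--Roch theorem to $[V]-2n[\cO_{\widetilde X}]$. Using $R\pi_*\cO_{\widetilde X}=\cO_X$, we get
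$$
\pi_*\bigl(({\rm ch}(V)-2n)\,{\rm td}(\widetilde X)\bigr)=\bigl({\rm ch}(R\pi_*V)-2n\bigr)\,{\rm td}(X).
$$
As $c_1(V)=0$ and $c_1(X)=0$, both sides start in $H^4$. There the left side is $-\pi_*c_2(V)$ and the right side is $-c_2(X)-\sum k_i[Z_i]$. This proves the formula. By~\eqref{eq:scale}, it remains to show that $k_i\geq 3$. Let $x$ be a general point of $Z_i$.

\medskip
{\it The length of $R^1\pi_*V$ is at least one.}
Let $\ell\cong\IP^1$ be a component of $\pi^{-1}(x)$ which is not contracted by $f$. The differential gives a non-zero map $T_\ell\to V|_\ell$, so $V|_\ell$ has a summand of degree at least $2$. The symplectic form makes $V$ self-dual. Hence $V|_\ell$ also has a summand of degree at most $-2$, and $H^1(\ell,V|_\ell)\neq 0$. Near $x$ the fibres of $\pi$ have dimension at most one, so the functor $R^1\pi_*$ is right exact there. Thus $(R^1\pi_*V)_x$ surjects onto $H^1(\ell,V|_\ell)$.

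\medskip
{\it The length of $\cQ$ is at least two.}
It suffices to show that every germ of vector field $\xi\in(\pi_*V)_x$ satisfies $\xi(x)\in T_xZ_i$, for then $\cQ$ surjects generically onto the normal bundle of $Z_i$.

Fix a Hermitian metric on $Y$. By assumption $d\varphi(\xi)$ extends to a holomorphic section of $V$ near the compact set $\pi^{-1}(x)$. So its norm is bounded by some number $M$ near $x$. Let $g_\tau$ be the local flow of $\xi$, for small complex $\tau$. If $y\notin\Sigma$ is close to $x$, then $g_\tau(y)$ lies in $\Sigma$ only for a discrete set of values of $\tau$. For the other values we obtain
$$
{\rm dist}\bigl(\varphi(y),\varphi(g_\tau(y))\bigr)\leq M|\tau|.
$$
Suppose that $\xi(x)\notin T_xZ_i$. Then $g_\tau(x)\notin\Sigma$ for small $\tau\neq0$. Letting $y$ tend to $x$, we see that $f(\pi^{-1}(x))$ lies in the closed ball of radius $M|\tau|$ around $\varphi(g_\tau(x))$. As $\tau$ is arbitrarily small, $f(\pi^{-1}(x))$ is a point. This contradicts $x\in\Sigma$.
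\end{proof}

\subsection{A component of small volume}

The symplectic volume of a subvariety does not bound its K\"ahler volume: a Lagrangian surface in a fourfold has symplectic volume zero. Moreover, we have no bound on $h'$ or on the $e_i$ in terms of $N$. The next proposition gets around both difficulties, because $q(h')$ can be eliminated.

\begin{prop}\label{prop:small}
Assume that $N\geq 2$ and that the K\"ahler cone of $X$ is the positive cone. Let $h\in\NS(Y)$ be ample. Then $h'=\varphi^*h$ is ample, and there is an index $i$ such that
$$
\lambda(Z_i,h')\leq(2n-1)\left(z_i+\frac{\nu\,q(h)}{e_i}\right).
$$
\end{prop}

\begin{proof}
A multiple of $h'$ is effective and $q(h')>0$ by~\eqref{eq:square}, so $h'$ is ample. Put $\lambda_i=\lambda(Z_i,h')$. The classes $f^*h$ and $\pi^*h'$ are nef, so Proposition~\ref{prop:square} gives
$$
0\leq\int_X\varphi^*(h^2)\,h'^{\,2n-2}=\kappa\,q(h')^{n-1}\Bigl((2n-1)\,q(h')-\sum_i e_i\lambda_i\Bigr).
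$$
Substituting~\eqref{eq:square} in the last factor, we obtain
$$
\sum_i e_i\bigl(\lambda_i-(2n-1)z_i\bigr)\leq(2n-1)\,\nu\,q(h).
$$
The right side is positive, and the sum is not empty by Lemma~\ref{lem:nonempty}. Hence one of its terms is at most $(2n-1)\nu q(h)$.
\end{proof}

\section{The degree of a rational self-map}

\subsection{Main result}\label{ss:main}

We now combine the two previous sections. Since the type $K3^{[n]}$ satisfies $(*)$ and has $b_2=23$, the following theorem contains parts (1) and (2) of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Fix a deformation type of dimension $2n\geq 4$ which satisfies $(*)$. There is a constant $C$ such that the following holds for every projective manifold $X$ of this type.
\begin{enumerate}
\item If $X$ is generic and admits a dominant rational self-map of degree $N\geq2$, then
$$
\mu(X)\leq C\,N^{1/n}.
$$
\item If $X$ has Picard number one and admits a dominant rational map of degree $N\geq 2$ to a projective manifold $Y$ of the same type, then
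$$
\mu(X)\leq C\,N^{(b_2(X)-1)/2n}.
$$
If $X$ is also generic, then $\mu(X)\leq C\,N^{1/n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi\colon X\dashrightarrow Y$ be the given map, with $Y=X$ in case (1). In that case, taking $C\geq\mu_0$, we may assume that $\mu(X)>\mu_0$.

In case (2), $\varphi^*$ is a morphism of Hodge structures which sends $\sigma_Y$ to $a\sigma_X$. It therefore identifies the simple Hodge structures $\Trans(Y)_\IQ$ and $\Trans(X)_\IQ$. As $b_2(X)=b_2(Y)$, the manifold $Y$ has Picard number one.

So in both cases Lemma~\ref{lem:cone} applies to $X$ and to $Y$. Let $h$ be an ample class on~$Y$. By Lemma~\ref{lem:cone} and Proposition~\ref{prop:square}, we have $e_i\geq q(h)/\Delta^2$ for all $i$. By Proposition~\ref{prop:small} and~\eqref{eq:c2}, some component $Z$ of the indeterminacy locus, of codimension two, satisfies
$$
\lambda(Z,\varphi^*h)\leq(2n-1)\Bigl(\frac{(\nu-1)\,c}{3}+\Delta^2\nu\Bigr).
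$$
The right side is at most a constant times $\nu=N^{1/n}$. Proposition~\ref{prop:short} now bounds $\mu(X)$ by a constant times $N^{m/n}$, where $m\leq(b_2(X)-1)/2$, and $m=1$ if $X$ is generic.
\end{proof}

\subsection{An explicit bound for fourfolds}

The \emph{divisibility} of a class $h\in\Lambda$ is the positive generator of the ideal $q(h,\Lambda)$. The next statement contains part (3) of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:fourfold}
Let $X$ be a generic manifold of $K3^{[2]}$-type with $\NS(X)=\IZ h$, where $h$ is ample of divisibility $\gamma$. Put $\eta=q(h)/\gamma^2$. If $X$ admits a dominant rational self-map of degree $N\geq2$, then
\begin{equation}\label{eq:explicit}
\eta\leq 20\,(\sqrt N-1)+\frac{3\sqrt N}{\eta}.
\end{equation}
In particular $\sqrt N>\eta/20$.
\end{theorem}

\begin{proof}
The class dual to a curve is a positive integer multiple of $h/\gamma$. So every curve has degree at least $q(h)/\gamma$, and $q(h)/e_i\leq 1/\eta$ for all $i$.

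Let $Z$ be the surface given by Proposition~\ref{prop:small}, and put $z=z([Z])$ and $\lambda=\lambda(Z,h)$. As $\varphi^*h$ is a positive multiple of $h$ and $c=30$, we get
$$
\lambda-z\leq 2z+\frac{3\nu}{\eta}\leq 20(\nu-1)+\frac{3\nu}{\eta}.
$$
It remains to show that $\lambda-z\geq\eta$.

Since $X$ is generic, $u_Z$ acts by $z$ on $h^\perp$, and it acts by $\lambda$ on $h$. Lemma~\ref{lem:wirtinger} gives $\lambda>z$. Formula~\eqref{eq:u} becomes
$$
\int_Z\alpha\beta=z\,q(\alpha,\beta)+\frac{\lambda-z}{q(h)}\,q(h,\alpha)\,q(h,\beta),
$$
and this is an integer for all $\alpha,\beta\in\Lambda$. By Eichler's criterion, an isometry of $\Lambda$ moves $h$ into a summand $U\oplus\langle-2\rangle$, so $h^\perp$ contains a hyperbolic plane $U$. Taking $\alpha,\beta\in h^\perp$ with $q(\alpha,\beta)=1$ shows that $z\in\IZ$. Taking next $\alpha=\beta$ with $q(h,\alpha)=\gamma$ shows that $(\lambda-z)/\eta$ is an integer. It is positive, so~\eqref{eq:explicit} follows.

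Finally, \eqref{eq:explicit} gives $\sqrt N\geq\eta(\eta+20)/(20\eta+3)>\eta/20$.
\end{proof}

\section{Examples}

On a generic fourfold a self-map multiplies the symplectic form by a rational number $a$. Since $N=a^4$, this number is an integer, and the first possible degrees are $16$, $81$ and $256$. For the type $K3^{[2]}$ and Picard number one, Theorem~\ref{thm:fourfold} shows that they require $q(h)\leq 60\gamma^2$, $q(h)\leq 160\gamma^2$ and $q(h)\leq 300\gamma^2$ respectively.

\subsection{The case of Voisin's map}

Let $X$ be the variety of lines of a very general cubic fourfold. The Pl\"ucker class $h$ has $q(h)=6$ and $\gamma=2$. Voisin's map has degree $16$, so $\nu=4$. It is resolved by blowing up the surface $Z$ of lines of the second type, and $f^*h=7\pi^*h-3E$, where $E$ is the exceptional divisor~\cite{Amerik}. Thus $e=9$ and $q(h')=294$.

Equation~\eqref{eq:square} reads $294=24+9z$, so $z=30$. Equation~\eqref{eq:c2} reads $kz=90$, so $k=3$. Hence Proposition~\ref{prop:c2} is sharp. The surface $Z$ has degree $315$, so $\lambda=105/2$, and the integer $(\lambda-z)/\eta$ in the proof of Theorem~\ref{thm:fourfold} equals $15$.

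\subsection{A case with infinitely many automorphisms}

Let $X$ be a very general manifold of $K3^{[n]}$-type whose N\'eron--Severi lattice is $\langle 2t\rangle\oplus\langle-4t\rangle$. Then $\mu(X)=2t$. For $t$ large, the ample cone is the positive cone, whose boundary rays are irrational, and the automorphism group of $X$ is infinite~\cite{Oguiso}. By Theorem~\ref{thm:main}, every dominant rational self-map of $X$ which is not birational has nevertheless degree at least $(2t/C)^n$.

\subsection{The case of the Hilbert square}\label{ss:hilb}

Let $X=S^{[2]}$ for a projective K3 surface $S$, and let $2\delta$ be the class of the exceptional divisor. A rational self-map of $S$ with a point of indeterminacy $p$ induces a self-map of $X$. The indeterminacy locus of the latter contains the surface $Z$ of subschemes passing through $p$. The endomorphism $u_Z$ is the identity on $H^2(S,\IQ)$, and $u_Z\delta=\delta/2$. The lattice $\Lambda_1$ constructed in the proof of Proposition~\ref{prop:short} is then $\IZ\delta$, which carries no information on $S$. A lower bound for the degrees of self-maps of Hilbert squares would include the corresponding bound for K3 surfaces, and our method does not reach it.

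\begin{thebibliography}{99}

\bibitem{Amerik}
E.~Amerik, \emph{A computation of invariants of a rational self-map}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009).

\bibitem{AV1}
E.~Amerik and M.~Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015), no.~23, 13009--13045.

\bibitem{AV2}
E.~Amerik and M.~Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, Int. Math. Res. Not. (2020), no.~1, 25--38.

\bibitem{AmerikVoisin}
E.~Amerik and C.~Voisin, \emph{Potential density of rational points on the variety of lines of a cubic fourfold}, Duke Math. J. \textbf{145} (2008), 379--408.

\bibitem{Beauville}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{Bogomolov}
F.~Bogomolov, \emph{On the cohomology ring of a simple hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal. \textbf{6} (1996), 612--618.

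\bibitem{BCNS}
S.~Boissi\`ere, A.~Cattaneo, M.~Nieper-Wisskirchen, and A.~Sarti, \emph{The automorphism group of the Hilbert scheme of two points on a generic projective K3 surface}, K3 surfaces and their moduli, Progr. Math., vol.~315, Birkh\"auser, 2016, pp.~1--15.

\bibitem{Cassels}
J.~W.~S. Cassels, \emph{Rational quadratic forms}, Academic Press, London, 1978.

\bibitem{Chen}
X.~Chen, \emph{Self rational maps of K3 surfaces}, \texttt{arXiv:1008.1619}.

\bibitem{DM}
O.~Debarre and E.~Macr\`i, \emph{On the period map for polarized hyperk\"ahler fourfolds}, Int. Math. Res. Not. (2019), no.~22, 6887--6923.

\bibitem{Dedieu}
T.~Dedieu, \emph{Severi varieties and self-rational maps of K3 surfaces}, Internat. J. Math. \textbf{20} (2009), 1455--1477.

\bibitem{Problems}
P.~Engel, J.~Hotchkiss, K.~Kemboi, L.~Marquand, A.~Perry, and S.~Schreieder, \emph{Open problems in algebraic geometry arising from AI-assisted exploration}, in: Report on the first Jane Street Math+AI Workshop, \texttt{arXiv:2612.50916}.

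\bibitem{Fujiki}
A.~Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol.~10, North-Holland, 1987, pp.~105--165.

\bibitem{Huybrechts}
D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113.

\bibitem{Oguiso}
K.~Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number 2}, J. Algebraic Geom. \textbf{23} (2014), 775--795.

\bibitem{Ver95}
M.~Verbitsky, \emph{Tri-analytic subvarieties of hyperkaehler manifolds}, Geom. Funct. Anal. \textbf{5} (1995), 92--104.

\bibitem{Ver98}
M.~Verbitsky, \emph{Trianalytic subvarieties of the Hilbert scheme of points on a K3 surface}, Geom. Funct. Anal. \textbf{8} (1998), 732--782.

\bibitem{Voisin}
C.~Voisin, \emph{Intrinsic pseudo-volume forms and $K$-correspondences}, The Fano Conference, Univ. Torino, Turin, 2004, pp.~761--792.

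\end{thebibliography}

\end{document}
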